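\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}

\title[The hot spot and the boundary]{The distance of the hot spot from the boundary of a convex conductor: the optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

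\begin{document}

\begin{abstract}
Let $\cc_N$ be the infimum, over bounded convex domains of $\RR^N$, of the distance from the boundary of the maximum point of the first Dirichlet eigenfunction, divided by the inradius. We prove that $\cc_N$ has exact order $1/N$. The lower bound improves that of Magnanini and Poggesi in every dimension; for large $N$ it gives $7/(2N)$ in place of $(\pi+o(1))/N$. The upper bound comes from a convex body with many different scales. We also show that the hot spot of a grounded convex conductor with constant initial temperature obeys a lower bound of the same optimal order at every time.
\end{abstract}

\maketitle

\section{Introduction}

A body is heated uniformly and then cooled by holding its surface at temperature zero. If it occupies a bounded convex open set $\Om\subset\RR^N$, $N\ge2$, its temperature $u$ solves
\begin{equation}\label{heat}
\begin{array}{ll}
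u_t=\Delta u&\mbox{in }\Om\times(0,\infty),\\
u=1&\mbox{on }\Om\times\{0\},\\
u=0&\mbox{on }\pa\Om\times(0,\infty).
\end{array}
\end{equation}
Being log-concave \cite{BL} and analytic, $u(\cdot,t)$ has exactly one maximum point $x(t)$, the {\it hot spot}. As $t\to\infty$, this point tends to the maximum point $x_\infty$ of the first Dirichlet eigenfunction $\phi$ of $-\Delta$. We write $\la_1(\Om)$ for the eigenvalue, $r_\Om$ for the inradius, and
\[
d_\Om=\dist(x_\infty,\pa\Om).
\]
For short times the hot spot lies at depth nearly $r_\Om$. The question is how much of this depth it can lose afterwards.

Brasco, Magnanini and Salani \cite[Theorem 2.8]{BMS} proved that
\begin{equation}\label{BMS}
d_\Om\ge C_N\,r_\Om\left(\frac{r_\Om}{\diam\Om}\right)^{N^2-1},
\end{equation}
and remarked that the exponent can be lowered to $2N-1$. Bounds of the form $d_\Om\ge c\,\la_1(\Om)^{-1/2}$, which remove the diameter, were found by Rachh and Steinerberger \cite{RS} in the plane and by Biswas and L\H{o}rinczi \cite{BiL} in all dimensions. The best estimate we know of is due to Magnanini and Poggesi \cite[Theorem 1.2]{MP}:
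\begin{equation}\label{MP}
d_\Om\ge\frac{\pi}{2\sqrt{\la_1(\Om)}}\ge\frac{\pi}{2\nu_N}\,r_\Om .
\end{equation}
Here $\nu_m^2$ is the first eigenvalue of the unit ball of $\RR^m$, so that $\nu_1=\pi/2$ and $\nu_m/m\to1/2$. Information of a different kind on $x_\infty$ in planar domains can be found in \cite{GJ,HLWX}.

The first inequality in \eqref{MP} is sharp for slabs and the second for balls, but $d_\Om=r_\Om$ in both cases. Thus \eqref{MP} leaves open the size of the best constant
\[
\cc_N=\inf\{d_\Om/r_\Om:\ \Om\subset\RR^N\mbox{ bounded, open and convex}\}.
\]
Our main result determines its order. There is an absolute constant $C$ such that
\begin{equation}\label{main}
\frac{7}{2N}\le\cc_N\le\frac CN\qquad\mbox{for all large }N
\end{equation}
(Theorems \ref{th:lower} and \ref{th:upper}). Moreover, there is an absolute $\ep_0>0$ such that
\begin{equation}\label{strict}
\cc_N\ge(1+\ep_0)\,\frac{\pi}{2\nu_N}\qquad\mbox{for every }N\ge2 .
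\end{equation}

Estimates \eqref{BMS} and \eqref{MP} concern only the limit point $x_\infty$. The parabolic estimate in \cite[Theorem 1.3]{MP} requires a $C^1$ initial datum vanishing on $\pa\Om$, so it does not cover \eqref{heat}. We shall prove (Theorem \ref{th:time}) that
\begin{equation}\label{alltimes}
\dist(x(t),\pa\Om)\ge\frac{\pi\sqrt6}{9\sqrt{\la_1(\Om)}}\ge\frac{\pi\sqrt6}{9\,\nu_N}\,r_\Om\qquad\mbox{for every }t>0 .
\end{equation}
By \eqref{main}, the order $1/N$ is optimal here too.

The two halves of \eqref{main} need different methods. For the lower bound (Section \ref{sec:lower}), note that the first inequality in \eqref{MP} can be nearly sharp only if the Hessian of $\log\phi$ has nearly rank one somewhere. We show that in this case a widely spread Gaussian vector stays close to $\Om$, so that the second inequality is far from sharp. The idea of treating a diffusion as a Lipschitz image of Wiener measure, through its Jacobian flow, is borrowed from \cite{MS}.

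For the upper bound (Section \ref{sec:upper}) we use a convex body fibred by products of balls of very different dimensions. Fibres of high dimension were used to simulate a potential by de Dios Pont \cite{dD}, for the Neumann problem. Here we exploit the fact that such fibres act on a Brownian path only after a delay, and we must keep their total dimension proportional to the inradius.

We do not determine whether $N\cc_N$ converges, and our constant $C$ is very large. Nor do we know whether $\pi\sqrt6/9=0.855\ldots$ in \eqref{alltimes} can be raised to $\pi/2$.

\section{Hot spots and the Hessian of the ground state}\label{sec:lower}

\subsection{Preliminaries}

All domains are bounded, open and convex. We normalize $\max\phi=1$ and extend $\phi$ by zero. Brownian motions have generator $\Delta$, hence variance $2t$ in each coordinate, and $W$ denotes one starting at $0$. With $\la=\la_1(\Om)$,
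\begin{equation}\label{FK}
\phi(x)=e^{\la t}\,\EE\big[\phi(x+W_t);\ x+W\in\Om\mbox{ on }[0,t]\big].
\end{equation}
In particular, if $\Om=-\Om$, then
\begin{equation}\label{surv}
\PP(W\in\Om\mbox{ on }[0,t])\ge e^{-\la t}.
\end{equation}
After division by $\phi(x)$, the weight in \eqref{FK} defines a probability $\QQ_x$ on paths starting at $x$. Under $\QQ_x$ the path $X$ never leaves $\Om$ and solves
\begin{equation}\label{SDE}
dX_t=-2\na w(X_t)\,dt+dW_t,\qquad w=-\log\phi,
\end{equation}
for a new Brownian motion $W$. Note that $\Delta w=\la+|\na w|^2$.

We shall use the following known facts. Those on Gaussian measures pass to path space by finite dimensional approximation.
\begin{itemize}
\item[(A)] Marginals of log-concave functions are log-concave, $w$ is convex, and $\la_1((1-s)\Om_0+s\Om_1)\le(1-s)\la_1(\Om_0)+s\la_1(\Om_1)$ for $0\le s\le1$ \cite{Pr,BL}. In fact $D^2w\ge\pi^2(\diam\Om)^{-2}I$ \cite[Theorem 1.5]{AC}.
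\item[(B)] If $\gamma$ is a centered Gaussian measure and $S,S'$ are symmetric convex sets, then $\gamma(S+x)\le\gamma(S)$ for all $x$ \cite{An}, and $\gamma(S\cap S')\ge\gamma(S)\gamma(S')$ \cite{Ro}.
\item[(C)] If a functional $F$ of $W|_{[0,t]}$ is Lipschitz along the Cameron--Martin space, with derivative $f\mapsto\int_0^tD_sF\cdot f'(s)\,ds$, then $\mathrm{Var}\,F\le2\,\EE\int_0^t|D_sF|^2ds$ (see \cite[Chapter 5]{Bog}).
\end{itemize}

\subsection{The trace of the Hessian on a hyperplane}

Define
\[
\eta_\Om=\inf\{\Delta w(x)-w_{ee}(x):\ x\in\Om,\ |e|=1\}\ge0 .
\]
With $0$ in place of $\eta_\Om$, the next lemma is Payne's gradient bound (see \cite{Sp}), on which \eqref{MP} is based.

\begin{lm}\label{lm:grad}
Let $\mu=\la_1(\Om)-\eta_\Om$. Then $\mu>0$,
\[
|\na\phi|^2\le\mu\,(1-\phi^2)\ \mbox{ in }\Om,\qquad\mbox{and}\qquad d_\Om\ge\frac{\pi}{2\sqrt\mu}.
\]
\end{lm}

\begin{proof}
For $e=\na\phi/|\na\phi|$ we have $-\phi_{ee}/\phi=w_{ee}-|\na w|^2\le\mu$. Hence $|\na\phi|^2+\mu\phi^2$ does not decrease along the trajectories of $\dot x=\na\phi(x)$. These converge to the only critical point $x_\infty$, where that quantity equals $\mu$. This gives the gradient bound and $\mu>0$. Thus $\arcsin\phi$ is $\sqrt\mu$-Lipschitz, and the bound on $d_\Om$ follows.
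\end{proof}

\begin{oss}\label{rem:cont}
In particular $\phi$ is $\sqrt{\la_1(\Om)}$-Lipschitz on $\RR^N$. By compactness and uniqueness, $\phi$ and $x_\infty$ depend continuously on $\Om$ in the Hausdorff metric.
\end{oss}

\begin{lm}\label{lm:gauss}
For every $t>0$ there is $b\in\RR^N$ such that
\[
\EE\dist(b+2W_t,\Om)^2\le2t\,(N+10+14\,\eta_\Om\,t).
\]
\end{lm}

\begin{proof}
Choose $x\in\Om$ and an orthonormal basis $e_1,\dots,e_N$ such that $\eta=\sum_{i\ge2}w_{e_ie_i}(x)$ satisfies $14(\eta-\eta_\Om)t\le1$. Let $X$ solve \eqref{SDE} with $X_0=x$, and put $H_s=D^2w(X_s)$. Define matrices $\Phi_{s,\tau}$, $s\le\tau$, by
\[
\pa_\tau\Phi_{s,\tau}=-2H_\tau\Phi_{s,\tau},\qquad\Phi_{s,s}=I.
\]
They are contractions, since $H\ge0$.

Fix a unit vector $e$ and let $v_s=\Phi_{0,s}e$. Differentiating the equation for $w$ twice gives $(\Delta-2\na w\cdot\na)D^2w=2(D^2w)^2$. By It\^o's formula,
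\[
H_sv_s\cdot v_s+2\int_0^s|H_\tau v_\tau|^2d\tau
\]
is then a non-negative local martingale, so its mean is at most $w_{ee}(x)$. Since $\dot v=-2Hv$, it follows that
\begin{equation}\label{vbounds}
\EE\int_0^t|\dot v|^2\le2\,w_{ee}(x),\qquad\EE\,(1-|v_t|^2)\le4t\,w_{ee}(x).
\end{equation}
Next, $(\Phi_{s,t}-I)e=(\Phi_{s,t}-I)(e-v_s)+v_t-v_s$, and therefore
\[
|(\Phi_{s,t}-I)e|^2\le\Big(2\int_0^s|\dot v|+\int_s^t|\dot v|\Big)^2\le(t+3s)\int_0^t|\dot v|^2 .
\]
We use \eqref{vbounds} for $e_2,\dots,e_N$ and the trivial bounds for $e_1$. In the Hilbert--Schmidt norm $\|\Phi_{s,t}\|\ge\|\Phi_{s,t}\Phi_{0,s}\|=\|\Phi_{0,t}\|$, so
\[
\EE\|\Phi_{s,t}-I\|^2\le4+2\eta(t+3s),\qquad\EE\,(N-\|\Phi_{s,t}\|^2)\le1+4\eta t.
\]
The identity $\|\Phi-2I\|^2=N+2\|\Phi-I\|^2+(N-\|\Phi\|^2)$ now gives
\[
\EE\|\Phi_{s,t}-2I\|^2\le N+9+\eta\,(8t+12s).
\]

As $\na w$ is monotone, adding $f$ to $W$ moves $X_t$ by at most $\int_0^t|f'|$. The derivative of $X_t$ in the direction $f$ is $\int_0^t\Phi_{s,t}f'(s)\,ds$. By (C), with $b=\EE X_t$,
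\[
\EE|X_t-2W_t-b|^2\le2\int_0^t\EE\|\Phi_{s,t}-2I\|^2ds\le2t\,(N+9+14\eta t).
\]
It remains to recall that $X_t\in\Om$.
\end{proof}

\begin{teo}\label{th:lower}
We have $\cc_N\ge7/(2N)$ for all large $N$, and $\cc_N>\pi/(2\nu_N)$ for every $N\ge2$. In particular, \eqref{strict} holds.
\end{teo}

\begin{proof}
Assume that $r_\Om=1$ and that $\Om$ contains the unit ball $B_1$. Write $\la_1(\Om)=\la'N^2/4$ and $\eta_\Om=\eta'N^2/4$, so that $0\le\eta'<\la'\le1+o(1)$. All error terms refer to $N\to\infty$ and are uniform in $\Om$.

Take $t=32/(25N)$ in Lemma \ref{lm:gauss}. The random variable $\dist(b+2W_t,\Om)$ has mean at most
\[
\delta=\frac85\Big(1+\frac{10}N+\frac{112}{25}\,\eta'\Big)^{1/2},
\]
and variance at most $8t$. So it is smaller than $\delta+a$, where $a=N^{-1/4}$, with probability $1-o(1)$. The density $\gamma$ of $b+2W_t$ satisfies $\int|\na\sqrt\gamma|^2=N/(32t)=(5N/32)^2$.

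Let $0\le\chi\le1$ be a $(1/a)$-Lipschitz function, equal to $1$ on $\Om+B_{\delta+a}$ and to $0$ outside $\Om+B_{\delta+2a}$. The last set lies in $(1+\delta+2a)\Om$. The test function $\chi\sqrt\gamma$ gives
\[
\sqrt{\la_1(\Om)}\le(1+\delta+2a)\Big(\frac{5N}{32}+\frac1a\Big)(1+o(1)),
\]
that is,
\[
\la'\le f(\eta')+o(1),\qquad f(s)=\Big(\frac5{16}+\frac12\sqrt{1+\tfrac{112}{25}\,s}\Big)^2 .
\]
The function $f(s)-s$ is increasing, and $f(s_0)=1$ for $s_0=\frac{57}{64}\cdot\frac{25}{112}>0.198$. Whether $\eta'\le s_0$ or $\eta'>s_0$, we get $\la'-\eta'\le1-s_0+o(1)<0.802$. By Lemma \ref{lm:grad}, $N d_\Om\ge\pi/\sqrt{0.802}>7/2$.

Now fix $N$. If $\diam\Om\le4$, then $\eta_\Om\ge(N-1)\pi^2/16$ by (A). Otherwise $\Om$ contains the convex hull of $B_1$ and a point of norm $2$, whose eigenvalue is smaller than $\nu_N^2$. Hence $\sup_\Om(\la_1(\Om)-\eta_\Om)<\nu_N^2$, and Lemma \ref{lm:grad} applies again.
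\end{proof}

\section{The hot spot at finite times}\label{sec:time}

Let $M(t)=u(x(t),t)$. Denote by $v_a(s,t)$ the solution of \eqref{heat} on the interval $(0,2a)$, and put $M_a(t)=v_a(a,t)$. Part (ii) of the next lemma is in the spirit of Borell's space-time concavity results \cite{Bor}.

\begin{lm}\label{lm:M}
\begin{itemize}
\item[(i)] If $a=\pi/(2\sqrt{\la_1(\Om)})$, then $M\ge M_a$.
\item[(ii)] The function $\alpha\mapsto\log M(\alpha^{-2})$ is concave on $(0,\infty)$.
\item[(iii)] The function $\log M_a$ is concave, and $v_a(\cdot,t)$ is strictly increasing on $[0,a]$.
\end{itemize}
\end{lm}

\begin{proof}
(i) Let $\la=\pi^2/(4a^2)$ and define $F$ by $F(\sin(\sqrt\la\,s),t)=v_a(s,t)$ for $0\le s\le a$. Then $F_t=\la[(1-p^2)F_{pp}-pF_p]$. We have
\[
\pa_sv_a=\frac{4\sqrt\la}\pi\sum_{k\ \rm odd}e^{-k^2\la t}\cos(k\sqrt\la\,s).
\]
Jacobi's product formula for $\vartheta_2$ gives, with $q=e^{-8\la t}$,
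\begin{equation}\label{jacobi}
F_p(p,t)=\frac4\pi\,e^{-\la t}\prod_{k\ge1}(1-q^k)\big((1+q^k)^2-4q^kp^2\big).
\end{equation}
Thus $F_p>0$ and $F_{pp}\le0$ for $0\le p\le1$. By Lemma \ref{lm:grad},
\[
\Delta[F(\phi,t)]=F_{pp}|\na\phi|^2-\la\phi F_p\ge F_t .
\]
So $F(\phi,t)$ is a subsolution of \eqref{heat}, and $M(t)\ge u(x_\infty,t)\ge F(1,t)=M_a(t)$.

(ii) By scaling, $u(\xi/\alpha,\alpha^{-2})=\PP(\xi+W\in\alpha\Om\mbox{ on }[0,1])$. The condition defines a convex set of triples $(\xi,\alpha,W)$. By (A) the probability is log-concave in $(\xi,\alpha)$, so its maximum over $\xi$ is log-concave in $\alpha$.

(iii) $M_a$ is the tail function of the exit time of $W$ from $(-a,a)$. The Laplace transform of this time is $1/\cosh(a\sqrt p)=\prod_{k\ \rm odd}(1+4a^2p/(k\pi)^2)^{-1}$. It is therefore a sum of independent exponential variables, and its tail is log-concave by (A). The monotonicity follows from \eqref{jacobi}.
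\end{proof}

\begin{teo}\label{th:time}
Estimate \eqref{alltimes} holds for every bounded convex domain $\Om\subset\RR^N$.
\end{teo}

\begin{proof}
Let $a=\pi/(2\sqrt{\la_1(\Om)})$ and $b=(8/27)^{1/2}a$. We must show that $\dist(x(t),\pa\Om)\ge b$. Put $g=-\log M$ and $g_a=-\log M_a$.

The function $G(\alpha)=g(\alpha^{-2})$ is convex and non-negative, so $-\frac\alpha3G'(\alpha)\le G(2\alpha/3)$. Also $g\le g_a$, and $g_a$ is convex with $g_a(0)=0$. Hence, for almost every $t$,
\[
g'(t)\le\frac3{2t}\,g\Big(\frac{9t}4\Big)\le\frac3{2t}\,g_a\Big(\frac{9t}4\Big)\le\frac{27}8\,g_a'\Big(\frac{27t}8\Big)=g_b'(t).
\]
Thus $M/M_b$ is non-decreasing, with limit $1$ at $t=0$.

Fix $t$ and let $\kappa=M(t)/M_b(t)\ge1$. Choose coordinates so that $\Om\subset\{x_1>0\}$ and the first coordinate of $x(t)$ is $d=\dist(x(t),\pa\Om)$. Since $M(\tau)\le\kappa M_b(\tau)$ for $\tau\le t$, the inequality $u(x,\tau)\le\kappa v_b(x_1,\tau)$ holds on the parabolic boundary of $(\Om\cap\{x_1<b\})\times(0,t]$, and hence inside. If $d<b$, this gives $M(t)\le\kappa v_b(d,t)<\kappa M_b(t)=M(t)$, which is absurd.
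\end{proof}

\section{A convex body whose hot spot is near the boundary}\label{sec:upper}

This section is devoted to the following result.

\begin{teo}\label{th:upper}
There is an absolute constant $C$ such that $\cc_N\le C/N$ for every $N\ge2$.
\end{teo}

Here is an informal description. A ball of $\RR^m$ with radius $\nu_mR$ has eigenvalue $R^{-2}$, but a Brownian path from its center needs a time of order $mR^2$ to reach the boundary. We take balls of rapidly increasing dimensions $m_0=1,m_1,\dots,m_J$, with radii depending affinely on variables $s_1,\dots,s_J$. The balls of index less than $j$ push $s_j$ down. The $j$-th ball pushes it up more strongly, but acts too late to affect the hot spot. So the hot spot sits at $s=0$, where the first ball has radius $\pi/2$. The eigenvalue is decided near $s=(1,\dots,1)$, where all balls are large.

\subsection{Adding a long direction}

For a convex domain $K$, let $K_{-\ep}=\{x\in K:\dist(x,\pa K)>\ep\}$ and
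\[
\Lambda(K)=\limsup_{\ep\to0^+}\frac{\la_1(K_{-\ep})-\la_1(K)}\ep .
\]
At the price of one dimension, $2\la_1(K)/\Lambda(K)$ can play the role of the inradius.

\begin{lm}\label{lm:long}
If $K\subset\RR^m$ and $\rho>0$ satisfy $\rho\,\Lambda(K)<2\la_1(K)$, then $\cc_N\le d_K/\rho$ for all $N>m$.
\end{lm}

\begin{proof}
Taking products with long intervals shows that $\cc_N$ is non-increasing, so let $N=m+1$. Assume $0\in K$, and put $K^s=(1-s)K+sB_\rho$ and $V(s)=\la_1(K^s)$. As $K\supset\frac12K_{-\ep}+\frac12(K+B_\ep)$, fact (A) gives $\la_1(K+B_\ep)\ge2\la_1(K)-\la_1(K_{-\ep})$. Since $V(s)=(1-s)^{-2}\la_1(K+B_{s\rho/(1-s)})$, we find $V'(0^+)\ge2\la_1(K)-\rho\Lambda(K)>0$. By convexity, $V(s)>V(0)$ for $0<s\le1$.

The domain $\Om_T=\{(x,y):0<y<T,\ x\in K^{y/T}\}$ is convex. It contains the cylinders $(1-T^{-1/2})K\times(0,\sqrt T)$ and $(1-T^{-1/2})B_\rho\times(T-\sqrt T,T)$. Hence $\la_1(\Om_T)\to V(0)$ and $\liminf r_{\Om_T}\ge\rho$ as $T\to\infty$.

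Let $(x_T,y_T)$ be the maximum point of its eigenfunction $\phi_T$. Along a subsequence, $y_T/T\to s$ and, by Remark \ref{rem:cont}, $\phi_T(x,y+y_T)$ converges locally uniformly to a function $\psi$ with maximum $1$. This function solves $\Delta\psi+V(0)\psi=0$ in $K^s\times I$, where $I$ is a line or a half-line, and it vanishes on the boundary. Its coefficients in the eigenbasis of $K^s$ are bounded and satisfy $\psi_k''=(\la_k(K^s)-V(0))\psi_k$. This forces $s=0$, $I=\RR$ and $\psi(x,y)=\phi_K(x)$. So $x_T$ tends to the maximum point of $\phi_K$, and $\limsup d_{\Om_T}\le d_K$ along the subsequence.
\end{proof}

It now suffices to construct, for every large $n$, a domain $K$ of dimension $O(n)$ with $d_K\le\pi/2$ and $\Lambda(K)=O(1/n)$.

\subsection{A table of radii}

Set $A=60$. We first fix a large absolute integer $k_*$, and then take $n$ large in terms of $k_*$. Until Subsection \ref{sub:parallel}, the positive constants $c,C$ depend on neither.

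Let $J$ be the largest integer with $\prod_{k=k_*}^{k_*+J-1}k^{9A}\le n^{0.65}$, and define
\[
k_j=k_*+J-j\quad(0\le j\le J),\qquad L_J=n,\qquad L_{j-1}=k_j^{-9A}L_j .
\]
Then $J\le k_0\le\log n$ and $n^{0.35}\le L_0\le n^{0.35+o(1)}$.

In the next lemma, $r_{il}$ stands for the normalized radius of ball $i$ when $s_1=\dots=s_l=1$ and the other variables vanish. The number $F_{lj}$ measures the push on $s_l$ in the $j$-th of these states.

\begin{lm}\label{lm:table}
There are positive numbers $r_{il}$, for $0\le i\le J$ and $(i-1)_+\le l\le J$, with $r_{00}=1$ and $r_{i,i-1}=k_i^{-3}$, such that the quantities
\[
E_j=\sum_{i\le j}r_{ij}^{-2},\qquad F_{lj}=\sum_{i\le\min(l,j)}r_{ij}^{-3}(r_{il}-r_{i,l-1})\quad(l\ge1)
\]
have the following properties:
\begin{itemize}
\item[(i)] $1\le E_j\le C$ and $r_{jj}\le k_j$;
\item[(ii)] $F_{lj}\ge0$ for $l\le j$, $F_{jj}\ge k_j^{-4}$, and $F_{j,j-1}\le-k_j^{-4}$;
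\item[(iii)] $\frac13\le r_{il}/r_{i,l-1}\le2$ for $l>i$, and $r_{il}\le k_ir_{ij}$ for $i,l\le j$;
\item[(iv)] $r_{ij}^{-2}\le Ck_i\exp(k_j^{1/3}-k_i^{1/3})$ for $i\le j$.
\end{itemize}
\end{lm}

\begin{proof}
Put $\om_i=\exp(-k_i^{1/3})$. Both $\om_i$ and $\om_{i+1}/\om_i$ increase with $i$, and the ratio is close to $1$. Let
\[
T_l=\sum_{p=1}^{l+1}\om_{l+1-p}\,p^{-1/3},\qquad U_l=\sum_{p=1}^{l+1}\om_{l+1-p}\,p^{2/3},\qquad\mu_l=\frac{U_l}{T_l}\ge1 .
\]
From $\om_{l+1-p}/\om_l=\exp(k_l^{1/3}-(k_l+p-1)^{1/3})$ we get
\begin{equation}\label{U}
c\min\{(l+1)^{5/3},k_l^{10/9}\}\le U_l/\om_l\le Ck_l^{10/9}\le k_l^2/20 .
\end{equation}

We claim that $\mu_l\le\mu_{l-1}+\frac45$. Indeed, $\mu_l$ is the mean of $p$ for the weights $\om_{l+1-p}\,p^{-1/3}$. The mean conditioned on $p\le l$ lies in $[1,\mu_{l-1}]$, because $\om_{l+1-p}/\om_{l-p}$ decreases with $p$. The value $p=l+1$ has probability at most $(l+1)^{-1/3}/\sum_{p\le l+1}p^{-1/3}$. By Jensen's inequality for this sum, it raises the mean by at most
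\[
\frac l{l+1}\Big(\frac{l+2}{2(l+1)}\Big)^{1/3}\le2^{-1/3}<\frac45 .
\]

Define $b_0=\om_0^{1/2}$ and
\begin{equation}\label{b}
b_l\,(U_l-\tfrac12T_l)=b_{l-1}(U_{l-1}+\tfrac12T_{l-1}),\qquad r_{il}=\frac{b_l}{\om_i^{1/2}(l-i+1)^{1/3}}\quad(l\ge i).
\end{equation}
The two brackets equal $\sum_{p\ge1}\om_{l+1-p}(p-\frac12)p^{-1/3}$ and $\sum_{p\ge2}\om_{l+1-p}(p-\frac12)(p-1)^{-1/3}$. Comparing them termwise gives $\frac12\le b_l/b_{l-1}\le2^{1/3}$, and the first part of (iii) follows. By the claim and \eqref{U},
\[
\beta_l:=b_lT_l-b_{l-1}T_{l-1}=b_lT_l\,\frac{\mu_{l-1}+1-\mu_l}{\mu_{l-1}+\frac12}\ge2k_l^{-2}b_l\om_l .
\]

Let $F^0_{lj}$ be defined like $F_{lj}$, with $r_{l,l-1}$ replaced by $0$. For $j\ge l-1$ we have $\sum_{i\le\min(l,j)}r_{ij}^{-3}r_{il}=b_j^{-3}b_l(U_l+(j-l)T_l)$. Hence \eqref{b} yields the key identity
\begin{equation}\label{key}
F^0_{lj}=b_j^{-3}\,(j-l+\tfrac12)\,\beta_l\qquad(j\ge l-1).
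\end{equation}
So $F^0_{l,l-1}<0<F^0_{ll}$. Note that $E_l=U_l/b_l^2$ and $r_{ll}^{-2}=E_l\om_l/U_l$. The convexity of $r\mapsto r^{-2}$ gives
\begin{gather*}
E_l-r_{ll}^{-2}\ge E_{l-1}-2F^0_{l,l-1}\ge E_{l-1},\\
E_{l-1}\ge E_l-r_{ll}^{-2}+2(F^0_{ll}-r_{ll}^{-2})\ge E_l\,(1-3\om_l/U_l).
\end{gather*}
Here $E_0=1$, $E_1\le4U_1/\om_0\le C$, and $U_l\ge4\om_l$ for $l\ge2$. Moreover $\sum_l\om_l/U_l\le C$ by \eqref{U}. Therefore $1\le E_l\le C$ and $r_{ll}^{-2}\ge20k_l^{-2}$, which proves (i).

For $j\ge l$, \eqref{key} gives $F^0_{lj}\ge k_l^{-2}r_{ll}r_{lj}^{-3}$. Since $r_{ll}\ge c$,
\[
F_{lj}=F^0_{lj}-k_l^{-3}r_{lj}^{-3}\ge\tfrac12k_l^{-2}r_{ll}r_{lj}^{-3}.
\]
Also $-F_{l,l-1}=\frac12b_{l-1}^{-3}\beta_l\ge\frac18k_l^{-2}r_{ll}^{-2}$. This proves (ii).

Finally, $U_l$ increases, so $b_l\le Cb_j$ for $l\le j$. Together with $j-i+1\le k_i$, this gives the rest of (iii). Item (iv) follows from $r_{ij}^{-2}=E_j\om_i(j-i+1)^{2/3}/U_j$.
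\end{proof}

\subsection{The domains $K_\theta$}

We say that $i$ is {\it old at step $l$} if $k_l\le0.99\,k_i$. Old balls carry almost no energy: by (iii) and (iv), for any fixed $C$,
\begin{equation}\label{old}
C\sum_{i\ {\rm old\ at\ step}\ j}k_i^2\,(r_{i,j-1}^{-2}+r_{ij}^{-2})\le k_j^{-10A}.
\end{equation}
This lets us inflate them quickly. Put
\[
R_{il}=r_{il}\prod_{l'\le l,\ i\ {\rm old\ at\ step}\ l'}k_{l'}^{5A}.
\]
For $y\in\RR^J$ write $s_l=y_l/L_l$, and define the affine functions
\begin{equation}\label{Ri}
R_i(y)=R_{i,(i-1)_+}+\sum_{l=\max(i,1)}^J(R_{il}-R_{i,l-1})\,s_l,\qquad0\le i\le J.
\end{equation}
Let $m_0=1$. For $1\le i\le J$ let $m_i=\lceil k_i^{16}L_i\rceil$ and $\delta_i=k_i^{-5A}/8$. For $\theta\in\Theta=\prod_{l=1}^J[-\delta_l,0]$ we consider the convex domain
\[
K_\theta=\Big\{(y,z)\in\RR^J\times\prod_{i=0}^J\RR^{m_i}:\ \theta_l<s_l<1,\ \ |z_i|<\nu_{m_i}R_i(y)\ \mbox{ for all }l,i\Big\}.
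\]
Its dimension is at most $Ck_*^{16}n$.

If $i\le j<l$, then $|R_{il}-R_{i,l-1}|/L_l\le(R_{ij}/L_j)\prod_{j<l'\le l}2k_{l'}^{-4A}$ by (iii). So, if $y$ and $y'$ differ only in coordinates $l>j$,
\begin{equation}\label{slow}
|R_i(y)-R_i(y')|\le3k_j^{-4A}R_{ij}\,|y-y'|_\infty/L_j\qquad(i\le j).
\end{equation}
Taking $j=i$, we obtain for all $y,y'$
\begin{equation}\label{lip}
|R_i(y)-R_i(y')|\le\frac{2k_i}{L_i}\,\max_{l\ge i}|y_l-y_l'| .
\end{equation}
Put $h=n^{0.1}$. By \eqref{lip}, moving each $y_l$ by at most $5h$ changes each $R_i$ by less than $n^{-0.2}$. In particular $K_\theta$ contains the product of the intervals $(L_l-h,L_l)$ and the balls of radii $\nu_{m_i}(R_{iJ}-n^{-0.2})$. Hence
\begin{equation}\label{laK}
\la_1(K_\theta)\le\la_1(K_\theta\cap\{s_J>\tfrac12\})\le E_J+o(1)\le C\qquad(n\to\infty).
\end{equation}

Define $a_j(y)=|(y_{j+1},\dots,y_J)|/L_j$ and $\cV_j(y)=\sum_{i<j}R_i(y)^{-2}$. The function $\cV_j$ is convex where the $R_i$ are positive.

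\begin{lm}\label{lm:tangent}
If $(y,0)\in K_\theta$ and $1\le j\le J$, then
\begin{align}
\cV_j(y)&\ge E_{j-1}-2F_{j,j-1}\,s_j-C_0k_j^{-4A}a_j(y)-k_j^{-10A},\label{tan1}\\
\cV_{J+1}(y)&\ge E_J+2F_{JJ}(1-s_J)-k_*^{-10A},\label{tan2}
\end{align}
where $C_0$ is absolute.
\end{lm}

\begin{proof}
For $i<j$, let $r_i(y)$ be given by \eqref{Ri} with $r$ in place of $R$ and with the sum stopped at $l=j$. Let $\ell_i(R)=3r_{i,j-1}^{-2}-2r_{i,j-1}^{-3}R$ be the tangent to $R^{-2}$ at $r_{i,j-1}$. By Lemma \ref{lm:table}(ii),
\[
\sum_{i<j}\ell_i(r_i(y))=E_{j-1}+2\sum_{l<j}F_{l,j-1}(1-s_l)-2F_{j,j-1}s_j\ge E_{j-1}-2F_{j,j-1}s_j .
\]
If $i$ is not old at step $j$, then \eqref{slow} gives
\[
R_i(y)^{-2}\ge\ell_i(R_i(y))\ge\ell_i(r_i(y))-12k_j^{-4A}a_j(y)\,r_{i,j-1}^{-2}.
\]
If $i$ is old, then $R_i(y)^{-2}\ge0\ge\ell_i(r_i(y))-Ck_i^2r_{i,j-1}^{-2}$ by Lemma \ref{lm:table}(iii). Summing and using \eqref{old}, we get \eqref{tan1}. For \eqref{tan2}, repeat the argument with $j=J$, $i\le J$ and the tangents at $r_{iJ}$.
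\end{proof}

\subsection{The location of the hot spot}

By symmetry, the eigenfunction $\phi$ of $K_\theta$ has its maximum at a point $(y^0,0)$. The main step is the following.

\begin{prop}\label{prop:step}
If $\theta_j=-\delta_j$ and $y^0_l=0$ for all $l>j$, then $y^0_j<0$.
\end{prop}

Until its proof is complete, we assume these hypotheses and write
\[
k=k_j,\quad L=L_j,\quad\delta=\delta_j,\quad\cV=\cV_j,\quad\la=\la_1(K_\theta),\quad t_0=k^{-8A}L .
\]
Set $g=-2F_{j,j-1}\in[k^{-4},C]$ and $V_*=E_{j-1}-g\delta$.

The number $t_0$ will absorb the errors. We have $m_{i-1}\le m_i/4$, $m_{j-1}\le3k^{16-9A}L$, $k\le\log n$ and $L\ge n^{0.35}$. So, for $L\le t\le k^7L$ and any fixed $C\ge1$,
\begin{equation}\label{errors}
\sum_{i<j}m_i\log\frac{Ct}{m_i}+n^{-0.1}t+h^2+\frac{Jt}{h^2}+J\log n\le t_0 .
\end{equation}

Under $\PP$, let $Y$ and $Z=(Z^0,\dots,Z^J)$ be independent Brownian motions in the variables $y$ and $z$, with $Z_0=0$. The function $G_t(y)=\EE\,\phi(y,Z_t)\le1$ is log-concave by (A). Let $\bar y(t)$ be the mean of $Y_t$ under $\QQ=\QQ_{(y^0,0)}$. By convexity $(\bar y(t),0)\in K_\theta$. Put
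\[
\sigma(t)=\bar y_j(t)/L+\delta>0,\qquad a(t)=a_j(\bar y(t)),\qquad S(t)=\frac14\int_0^t|\bar y'|^2 .
\]
The next two lemmas estimate $\la t+\log G_t(\bar y(t))$ from both sides.

\begin{lm}\label{lm:entropy}
The path $\bar y$ is absolutely continuous and $S(t)\le\la t$. For $L\le t\le k^7L$,
\[
S(t)+\int_{t_0}^{t-t_0}\cV(\bar y)\le\la t+\log G_t(\bar y(t))+t_0 .
\]
\end{lm}

\begin{proof}
The law of $Y|_{[0,t]}$ under $\QQ$ has density
\[
D(Y)=e^{\la t}\,\EE\big[\phi(Y_t,Z_t);\ (Y,Z)\in K_\theta\mbox{ on }[0,t]\ \big|\ Y\big]\le e^{\la t}
\]
with respect to Wiener measure started at $y^0$. For a deterministic step function $f$, Jensen's inequality gives
\[
\EE_\QQ\int_0^tf\cdot dY-\EE_\QQ\log D\le\log\EE\exp\int_0^tf\cdot dY=\int_0^t|f|^2 .
\]
Optimizing over $f$, we get $\bar y\in H^1(0,t)$ and $S(t)\le\EE_\QQ\log D\le\la t$.

Now fix a path $Y$ with $D(Y)>0$ and an index $i<j$. Let $\Gamma_t$ be the heat kernel of $\RR^{m_i}$. Given $Z^i_t$, the probability that $|Z^i|<\nu_{m_i}R_i(Y)$ on $[t_0,t-t_0]$ is largest when $Z^i_t=0$, by (B). It then equals $\langle\Gamma_{t_0},P\,\Gamma_{t_0}\rangle/\Gamma_t(0)$, where $P$ is the Dirichlet evolution in the moving ball from time $t_0$ to $t-t_0$. Approximating the radius from above by step functions shows that $\|P\|_{L^2\to L^2}\le\exp(-\int_{t_0}^{t-t_0}R_i(Y)^{-2})$. Also $\|\Gamma_{t_0}\|_2^2/\Gamma_t(0)=(t/2t_0)^{m_i/2}$. Dropping all other constraints and using \eqref{errors}, we find
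\[
\log D(Y)\le\la t+\log G_t(Y_t)-\int_{t_0}^{t-t_0}\cV(Y)+t_0 .
\]
Take the mean under $\QQ$, and use the convexity of $\cV$ and of $-\log G_t$.
\end{proof}

Since $y^0_l=0$ for $l>j$, it follows that
\begin{equation}\label{abound}
L\,a(\tau)\le2\sqrt{t\,S(t)}\le Ck^7L\qquad\mbox{for }\tau\le t\le k^7L .
\end{equation}

\begin{lm}\label{lm:comp}
Let $3L\le t\le k^7L$ and $\cV(\bar y(t))\le V_*+\la+2$. Then
\[
\la t+\log G_t(\bar y(t))\le tV_*+CL\,\sigma(t)+Ck^{7-4A}L\,a(t)+Ct_0 .
\]
\end{lm}

\begin{proof}
Write $\bar y=\bar y(t)$ and $a=a(t)$. We shall apply \eqref{FK} at a well chosen point and use $\phi\le1$.

{\it Step 1: the starting point.} Let $q$ have coordinates
\[
q_l=L_l\ \ (l<j),\qquad q_j=(10k^{-4A}a-\delta)L,\qquad q_l=\bar y_l\ \ (l>j).
\]
By \eqref{abound}, $k^{-4A}a$ is small. By \eqref{slow}, for $i<j$,
\[
\big|R_i(q)-R_{i,j-1}-(10k^{-4A}a-\delta)(R_{ij}-R_{i,j-1})\big|\le3k^{-4A}aR_{ij}.
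\]
If $i$ is old at step $j$, then $2R_{i,j-1}\le R_{ij}\le2k^{5A}R_{i,j-1}$, so $R_i(q)\ge\frac34R_{i,j-1}\ge\frac34r_{i,j-1}$. For the other indices we expand $R^{-2}$ to second order at $r_{i,j-1}$. With \eqref{old} and $\delta^2\le k^{-10A}$, this gives
\begin{equation}\label{Vq}
\cV(q)\le V_*+Ck^{-4A}a+Ck^{-10A}.
\end{equation}
Since $\cV(q)$ and $\cV(\bar y)$ are bounded, $R_i(q)\ge c$ and $R_i(\bar y)\ge c$ for $i<j$. Moreover
\begin{equation}\label{t1}
t_1:=|\bar y-q|\le L\sigma(t)+10k^{-4A}La+t_0\le2L .
\end{equation}

{\it Step 2: the target.} Let $\ep=n^{-2}$ and $t'=(1-\ep)^2t$. Let $\mathcal Q$ be the cube with center $(1-\ep)\bar y+\ep y^0$ and side $n^{-3}$; it lies within distance $1$ of $\bar y$. Every $y\in\mathcal Q$ equals $(1-\ep)\bar y+\ep\xi$ with $|\xi-y^0|_\infty\le1/n$, and $\phi(\xi,0)\ge\frac12$ by Remark \ref{rem:cont}. By log-concavity, $\phi(y,(1-\ep)z)\ge\frac12\phi(\bar y,z)$ for all $z$. Thus $\mathcal Q$ lies in the box $\mathcal B=\prod_l(\theta_lL_l,L_l)$, and
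\begin{equation}\label{target}
G_{t'}\ge\tfrac12G_t(\bar y)\quad\mbox{on }\mathcal Q .
\end{equation}

{\it Step 3: the variables $y$.} Let $t_2=t_1+h^2$. Let $\gamma$ be the path that rests at $q$ until time $t'-t_2$, moves straight to $\bar y$ at unit speed, and rests there until $t'$. Let $\tilde\gamma$ be its nearest point projection on $\prod_l[\theta_lL_l+2h,L_l-2h]$. Start $Y$ at $\tilde\gamma(0)$, and let $\mathcal E$ be the event that $Y_{t'}\in\mathcal Q$ and that $Y\in\mathcal B$ and $|Y-\gamma|_\infty<5h$ on $[0,t']$.

By the Cameron--Martin formula, Jensen's inequality and \eqref{surv},
\[
\PP\big(|Y-\tilde\gamma|_\infty<h\mbox{ on }[0,t'-h^2]\big)\ge\exp\Big(-\frac{t_1}4-\frac{\pi^2Jt}{4h^2}\Big).
\]
On this event, at time $t'-h^2$ the $l$-th coordinate lies in $I_l=(\bar y_l-5h,\bar y_l+5h)\cap(\theta_lL_l,L_l)$, at distance at least $h$ from its ends. From such a point, the Dirichlet heat kernel of $I_l$ at time $h^2$ is at least $c\,h^{-2}\dist(\cdot,\pa I_l)$. So this coordinate stays in $I_l$ and ends in the corresponding side of $\mathcal Q$ with probability at least $cn^{-6}h^{-2}$. By \eqref{errors},
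\begin{equation}\label{PE}
\PP(\mathcal E)\ge\exp(-t_1/4-Ct_0).
\end{equation}

{\it Step 4: the variables $z$.} On $\mathcal E$ we have $R_i(Y)\ge R_i(\gamma)-n^{-0.2}$ for every $i$.

Consider first $i\ge j$. By \eqref{slow} and \eqref{abound}, $R_j(\gamma)\ge k^{-3}-k\delta-Ck^{8-4A}$. The sequence $k_l^7L_l$ increases, so for $i>j$, \eqref{lip} and \eqref{abound} give $R_i(\gamma)\ge k_i^{-3}-Ck_i^{8-9A}$. Hence $R_i(Y)\ge k_i^{-3}/2$ on $\mathcal E$ for all $i\ge j$. Let
\[
\mathcal F=\{|Z^i|<\tfrac12\nu_{m_i}k_i^{-3}\mbox{ on }[0,t']\mbox{ for all }i\ge j\}.
\]
By Doob's inequality, $1-\PP(\mathcal F)\le\sum_{i\ge j}Ck_i^6t/m_i\le\sum_iCk_i^{-3}\le\frac12$.

For $i<j$ let
\begin{align*}
\mathcal F_i&=\{|Z^i|<(1-n^{-0.1})\,\nu_{m_i}R_i(q)\mbox{ on }[0,t']\},\\
\mathcal F_i'&=\{|Z^i|<\tfrac12\nu_{m_i}R_i(\bar y)\mbox{ on }[t'-t_2,t']\}.
\end{align*}
By \eqref{surv}, $\PP(\mathcal F_i)\ge\exp(-(1+3n^{-0.1})\,t\,R_i(q)^{-2})$. The event $\mathcal F'_i$ occurs if both $Z^i_{t'-t_2}$ and the later increments are smaller than $\frac14\nu_{m_i}R_i(\bar y)$. This radius is at least $cm_i$, and $m_i\le t$, so
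\[
\PP(\mathcal F_i')\ge(cm_i/t)^{m_i/2}\exp(-16\,t_2R_i(\bar y)^{-2}).
\]

Since $R_i(\gamma)\ge\min\{R_i(q),R_i(\bar y)\}$, the path $(Y,Z)$ stays in $K_\theta$ up to time $t'$ when all the events $\mathcal E,\mathcal F,\mathcal F_i,\mathcal F_i'$ occur. The events $\mathcal F,\mathcal F_i,\mathcal F'_i$ and the superlevel sets of $\phi(y,Z_{t'})$ are symmetric convex sets of paths $Z$. We apply \eqref{FK}, condition on $Y$, and use the correlation inequality in (B). With \eqref{target}, \eqref{PE} and \eqref{errors}, we obtain
\[
1\ge\phi(\tilde\gamma(0),0)\ge e^{\la t}\,G_t(\bar y)\exp\big(-t\,\cV(q)-Ct_1-Ct_0\big).
\]
The lemma follows from \eqref{Vq} and \eqref{t1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
For $t\le k^7L$ put
\[
e(t)=\cV(\bar y(t))-V_*+C_0k^{-4A}a(t)+k^{-10A},\qquad I(t)=\frac12S(t)+\int_{t_0}^{t-t_0}e .
\]
By \eqref{tan1} and \eqref{abound}, $k^{-4}\sigma\le e\le\cV(\bar y)$. If $t\ge3L$ and $e(t)\le\la+2$, Lemmas \ref{lm:entropy} and \ref{lm:comp} give
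\[
S(t)+\int_{t_0}^{t-t_0}e\le CL\,\sigma(t)+Ck^{7-4A}L\max_{[0,t]}a+Ct_0 .
\]
By \eqref{abound}, the middle term on the right is at most $\frac12S(t)+Ck^{21-8A}L$. So, for each $t\in[3L,k^7L]$,
\begin{equation}\label{alt}
\mbox{either}\quad e(t)>\la+2\quad\mbox{or}\quad I(t)\le C_1k^4L\,e(t)+C_1k^{21-8A}L .
\end{equation}

Suppose that $y^0_j\ge0$, that is, $\sigma(0)\ge\delta$. If $\sigma\ge\delta/2$ on $[0,\sqrt\delta L]$, then $I(3L)\ge ck^{-4}\delta^{3/2}L$. Otherwise $S(3L)\ge\delta^{3/2}L/16$. In both cases, since $A=60$,
\[
I(3L)\ge ck^{-454}L\ge2C_1k^{-459}L=2C_1k^{21-8A}L .
\]
As $I$ is non-decreasing, \eqref{alt} becomes
\[
e(t)\ge\min\Big\{\la+2,\ \frac{I(t)}{2C_1k^4L}\Big\}\qquad\mbox{on }[3L,k^7L].
\]
So $I$ doubles over each interval of length $(2C_1k^4+1)L$, until the minimum equals $\la+2$. This takes at most $C\log k$ doublings. Hence $\cV(\bar y)\ge e\ge\la+2$ on $[k^6L,k^7L]$. But Lemma \ref{lm:entropy} at $t=k^7L$, with $G_t\le1$, then gives $(\la+2)(k^7-k^6-1)\le\la k^7+1$. This is false for large $k$, because $\la\le C$.
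\end{proof}

\begin{coro}\label{cor:origin}
There is $\theta\in\Theta$ for which $y^0=0$. For this $\theta$, $d_{K_\theta}\le\pi/2$ and $\la_1(K_\theta)\ge1$.
\end{coro}

\begin{proof}
By Remark \ref{rem:cont}, $y^0$ depends continuously on $\theta$. By Brouwer's theorem, some $\theta$ equals the nearest point projection of $\theta-y^0(\theta)$ on $\Theta$. For this $\theta$, the inequality $y_j^0<0$ would force $\theta_j=0$, which is incompatible with $y^0_j>\theta_jL_j$. The inequality $y_j^0>0$ forces $\theta_j=-\delta_j$. So the largest $j$ with $y_j^0\ne0$, if there were one, would contradict Proposition \ref{prop:step}. Thus $y^0=0$ and $d_{K_\theta}\le\nu_1R_0(0)=\pi/2$. The last claim follows from Lemma \ref{lm:grad}.
\end{proof}

\subsection{The inner parallel sets}\label{sub:parallel}

From now on constants may depend on the absolute number $k_*$.

\begin{prop}\label{prop:Lambda}
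For $K=K_\theta$ we have $\Lambda(K)\le C/n$.
\end{prop}

\begin{proof}
For $\alpha\in[0,\infty)^{J+1}$, let $K(\alpha)$ be defined by
\[
\theta_lL_l+\alpha_l<y_l<L_l-\alpha_l\quad(1\le l\le J),\qquad|z_i|<\nu_{m_i}R_i(y)-\alpha_i\quad(0\le i\le J).
\]
By (A), $\la_1(K(\alpha))$ is convex in $\alpha$. By \eqref{lip}, the function $|z_i|-\nu_{m_i}R_i(y)$ is $k_i^{18}$-Lipschitz, so $K_{-\ep}\supset K(\alpha)$ for $\alpha_i=\ep k_i^{18}$. Let $\mathbf e_l$ be the coordinate vectors. For any $d_l>0$ we get
\begin{equation}\label{sum}
\Lambda(K)\le\sum_{l=0}^Jk_l^{18}\,\frac{\la_1(K(d_l\mathbf e_l))-\la_1(K)}{d_l}.
\end{equation}

{\it Terms with $k_l<2k_*$.} There are $k_*$ of them. For these, $L_l\ge cn$, $\nu_{m_l}R_{lJ}\ge cn$, and $|R_{il}-R_{i,l-1}|\le CR_{iJ}$ for $i\le l$. Take $d_l=c'n$ with $c'$ small. In the product domain used for \eqref{laK}, lower the $l$-th interval by $d_l$ and halve all radii. The result lies in $K(d_l\mathbf e_l)$. So $\la_1(K(d_l\mathbf e_l))\le C$, and these terms contribute at most $C/n$.

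{\it Terms with $k_l\ge2k_*$.} Let $K^+=K\cap\{s_J>\frac12\}$ and $K^-=K\cap\{s_J<\frac34\}$. By \eqref{tan2} and \eqref{laK},
\[
\la_1(K^-)\ge\inf_{K^-}\cV_{J+1}\ge E_J+k_*^{-4}/4\ge\la_1(K^+).
\]
Choose functions $\chi_\pm$ of $s_J$, vanishing outside these two ranges, with $\chi_+^2+\chi_-^2=1$ and $|\na\chi_\pm|\le C/n$. The identity $\sum_\pm|\na(\chi_\pm\phi)|^2=|\na\phi|^2+\phi^2\sum_\pm|\na\chi_\pm|^2$ gives
\begin{equation}\label{IMS}
\la_1(K^+)\le\la_1(K)+Cn^{-2}.
\end{equation}

Let $i\le l$, and let $l_1$ be the first step at which $i$ is old, so that $k_{l_1}\ge k_i/2$. By Lemma \ref{lm:table}(iii), $R_{il'}\le k_i(k_i/2)^{-5A}R_{iJ}$ for $l'<l_1$, and $R_{il'}\le3k_*^{-5A}R_{i,l'+1}$ for $l_1\le l'<J$. Thus $\sum_{l'<J}R_{il'}\le R_{iJ}/100$, and
\begin{equation}\label{quarter}
R_i(y)\ge R_{iJ}/4\qquad\mbox{if }s_J>\tfrac12\mbox{ and all }|s_{l'}|\le1 .
\end{equation}
Next, $R_{iJ}\ge c\prod_{k_*\le k\le0.99k_i}k^{5A}$, while $n/L_i=\prod_{k_*\le k<k_i}k^{9A}$. Since $k_i\ge2k_*$, the integers above $0.99k_i$ contribute less than $1/40$ of $\sum_{k_*\le k<k_i}\log k$. As $\frac59\cdot\frac{39}{40}>0.54$,
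\begin{equation}\label{big}
R_{iJ}\ge c\,(n/L_i)^{0.54},\qquad\mbox{and in particular}\qquad R_{0J}\ge n^{0.351-o(1)} .
\end{equation}

Take $d_0=n^{0.35}$, and $d_l=L_l/4$ for $l\ge1$. Then $d_l\le\nu_{m_l}R_{lJ}/8$. The constraints of $K^+$ with index larger than $l$ involve only variables with index larger than $l$. In those variables they define a domain $K'$ with $\la_1(K')\le\la_1(K^+)$. By \eqref{quarter}, $K(d_l\mathbf e_l)$ contains the product of $K'$, the intervals $(L_i/4,3L_i/4)$ for $1\le i\le l$, and the balls of radii $\nu_{m_i}R_{iJ}/8$ for $i\le l$. By \eqref{IMS} and \eqref{big},
\[
\la_1(K(d_l\mathbf e_l))-\la_1(K)\le Cn^{-0.7}+C\,(L_l/n)^{1.08}.
\]
For $l=0$ the right-hand side is at most $Cn^{-0.7}$. These terms of \eqref{sum} therefore add up to at most
\[
C(\log n)^{19}\,n^{-1.05}+\frac Cn\sum_{l\ge1}k_l^{18}\,(L_l/n)^{0.08}\le\frac Cn,
\]
because $L_l/n\le2^{-(k_l-k_*)}$.
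\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
The domain $K$ of Corollary \ref{cor:origin} has dimension less than $C_2n$, with $C_2$ absolute. It satisfies $d_K\le\pi/2$, $\la_1(K)\ge1$ and $\Lambda(K)\le C/n$. Lemma \ref{lm:long} with $\rho=n/C$ gives $\cc_N\le\pi C/(2n)$ whenever $N\ge C_2n$. For large $N$ take $n=N/C_2$. For the remaining dimensions use $\cc_N\le1$.
\end{proof}

\end{document}
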